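\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On finiteness of super multiply perfect numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an effective structure theorem for the equations $\sigma(N)=aM$, $\sigma(M)=bN$, in which $a$, $b$ and the number of prime factors of $N$ are unrestricted. It follows that only finitely many odd $N$ with a given number of distinct prime factors divide $\sigma(\sigma(N))$. It also follows that, among all $N$ dividing $\sigma(\sigma(N))$, only finitely many have $\sigma(N)$ composed of primes from a given finite set. If instead $N$ is composed of such primes, then Mersenne primes are the only possible source of infinitely many solutions.
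\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\sigma(n)$ be the sum of the positive divisors of $n$, let $\omega(n)$ be the number of its distinct prime factors, and let $P(n)$ be the largest of these, with $P(1)=1$. The integer $n$ is \emph{multiply perfect} if $n\mid\sigma(n)$. Dickson \cite{Dic} showed that only finitely many odd perfect numbers have a given number of distinct prime factors. Kanold \cite{Kan} extended this to multiply perfect numbers, where one has to allow for an even perfect factor, and Pomerance \cite{Pom2} made the extension effective.

Suryanarayana \cite{Sur} introduced the \emph{superperfect} numbers, defined by $\sigma(\sigma(N))=2N$. More generally, $N$ is \emph{super multiply perfect} if $N\mid\sigma(\sigma(N))$. Dandapat, Hunsucker and Pomerance \cite{DHP} determined those for which $\sigma(N)$ is a prime power, and Pomerance \cite{Pom1} solved
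\begin{equation}\label{pair}
\sigma(N)=aM,\qquad \sigma(M)=bN
\end{equation}
in positive integers when $M$ is a prime power. Cohen and te Riele \cite{CtR} tabulated super multiply perfect numbers. They observed that if $N_0$ is an odd one, then so many Mersenne primes $2^u-1$ as do not divide $\sigma(N_0)$ give further examples $2^{u-1}N_0$.

In 2005 Yamada \cite{Ym1} asked whether, for each $s$, there are only finitely many odd super multiply perfect $N$ with $\omega(\sigma(N))=s$. In \cite{Ym2} he bounded $a$ and $b$ in \eqref{pair} in terms of $\omega(\sigma(N))$. He also proved that \eqref{pair} has finitely many solutions with given $a,b$, provided that $M$ and $N$ are both odd and that $\omega(M)$ and the number of primes dividing $N$ exactly once are bounded. This gives Dickson's theorem for odd superperfect numbers. It does not apply when $\sigma(N)$ is even, as it is for the odd super multiply perfect numbers $15$, $21$, $1023$ and $29127$.

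We treat \eqref{pair} without these restrictions on parity and on $a,b$, and in many cases without any restriction on the prime factors of $N$. Below, $c_0,c_1,\ldots$ are absolute constants, and $C_1(\cdot),C_2(\cdot),\ldots$ depend only on the arguments shown. All of them are effectively computable. We write $n=n_{\le y}n_{>y}$, where $n_{\le y}$ is the largest divisor of $n$ with no prime factor above $y$. Let $\mathcal U$ be the set consisting of $1$ and all $u$ for which $2^u-1$ is prime.

\begin{thm}\label{main}
Let $M,N,a,b$ be positive integers satisfying \eqref{pair}, with $\omega(M)\le k$. Assume at least one of the following:
\begin{enumerate}
\item[(i)] $M$ is odd;
\item[(ii)] $P(M)\le k$;
\item[(iii)] at most $k$ primes $p$ with $p\,\|\,N$ divide $\sigma(M_{>k})$.
\end{enumerate}
Then there are $u,v\in\mathcal U$ and $M_0,N_0<C_1(k)$ such that
\begin{equation}\label{shape}
M=2^{u-1}(2^v-1)M_0,\qquad N=2^{v-1}(2^u-1)N_0,
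\end{equation}
the three factors in each product are pairwise coprime, $M_0\mid\sigma(N_0)$ and $N_0\mid\sigma(M_0)$. Moreover, $a$ is even if $u>1$, and $b$ is even if $v>1$.
\end{thm}

\begin{rem}
Condition (ii) is a special case of (iii). The description cannot be simplified: any $M_0,N_0,u,v$ with the stated coprimality and divisibility properties give a solution of \eqref{pair}.
\end{rem}

Case (i) gives Dickson's theorem for super multiply perfect numbers, uniformly in the multiplier.

\begin{cor}\label{cor1}
If $N$ is an odd super multiply perfect number with $\omega(N)\le k$, then $N<C_2(k)$.
\end{cor}

Case (ii) extends the finiteness statements of \cite{DHP} and \cite{Pom1} from one prime to any finite set of primes.

\begin{cor}\label{cor2}
Let $N$ be super multiply perfect, of either parity.
\begin{enumerate}
\item[(a)] If $P(\sigma(N))\le k$, then $N<C_3(k)$.
\item[(b)] If $P(N)\le k$, or if $\omega(N\sigma(N))\le k$, then either $N<C_3(k)$, or $N=2^{u-1}N_0$ with $2^u-1$ prime and $N_0<C_3(k)$ an odd super multiply perfect number.
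\end{enumerate}
In particular, infinitely many super multiply perfect numbers are composed of primes from a finite set $S$ if and only if $2\in S$ and there are infinitely many Mersenne primes.
\end{cor}

Thus Yamada's question has an affirmative answer for every $s$ when the $s$ primes are prescribed. When they are allowed to vary, we settle the first open case. We do not settle the question for $s\ge3$; the obstacle is described in Section \ref{concl}.

\begin{thm}\label{two}
The odd super multiply perfect numbers $N$ with $\omega(\sigma(N))=2$ are bounded by an effectively computable absolute constant.
\end{thm}

The method applies equally to multiply perfect numbers. The case $N=1$ of the next theorem is the result of Kanold and Pomerance, and the case where $M$ is a prime power and $N\mid\sigma(M)$ is the situation of \cite{Pom1}.

\begin{thm}\label{multi}
Let $n=MN$ be multiply perfect, with $\gcd(M,N)=1$ and $\omega(M)\le k$. Assume that $N\mid\sigma(M)$ or $\omega(\sigma(N))\le k$. Assume also that $n$ is odd, or that {\rm(ii)} or {\rm(iii)} of Theorem \ref{main} holds. Then $n=2^{u-1}(2^u-1)n_0$ with pairwise coprime factors, where $u\in\mathcal U$ and $n_0<C_4(k)$ divides $\sigma(n_0)$.
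\end{thm}

Proofs of theorems of Dickson's type look for a long interval containing no prime factor of the unknown numbers. If the number of prime factors is bounded, the pigeonhole principle provides one. In \cite{Ym2} it is provided by the fact that only finitely many $p^e$ with $e\ge2$ have $P(\sigma(p^e))\le y$. No such statement is available, or expected to be true, for $e=1$. So in case (ii) the number $N$ might contain more and more primes $p$ with $P(p+1)\le y$, with the product of the factors $1+1/p$ slowly approaching its required value. Excluding this is the main new step.

Call a positive integer \emph{$y$-regular} if each of its prime factors $p>y$ divides it exactly once and satisfies $P(p+1)\le y$. Divisors of $y$-regular numbers are $y$-regular.

\begin{thm}\label{tower}
For every integer $y\ge2$ there is an effectively computable integer $J=J(y)$ such that, for all integers $2\le q\le y$ and all primes $\ell$,
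\begin{enumerate}
\item[(a)] $q^{\ell^J}-1$ is not $y$-regular;
\item[(b)] there are fewer than $J$ primes $\ell'$ with $J\log\ell\le\ell'<\ell$ for which $q^{\ell\ell'}-1$ is $y$-regular.
\end{enumerate}
\end{thm}

So if $q^n-1$ is $y$-regular, the prime factors of $n$ grow like a tower of exponentials. In Section \ref{exist} we show that they would have to grow much more slowly if the required interval did not exist.

Section \ref{distr} follows an argument of Yamada \cite{Ym2}, keeping track of the number of primes involved. Section \ref{gap} is modelled on Pomerance's use of linear forms in logarithms in \cite{Pom2}. Comparing an arithmetic function of a recurrence sequence with the dominant term of the sequence, in order to produce a small prime factor, is a device found in work of Luca \cite{Luc}.

\section{Preliminary lemmas}\label{prelim}

A \emph{component} of $n$ is a prime power $p^e$ with $e\ge1$ and $p^e\,\|\,n$. A positive rational number is \emph{$y$-smooth} if its reduced numerator and denominator have no prime factor above $y$. The larger of these two integers is its height $H$. We put
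\[
h(n)=\frac{\sigma(n)}{n}=\sum_{d\mid n}\frac1d,\qquad\text{so that}\qquad h(p^e)=\frac{p}{p-1}\,(1-p^{-e-1}).
\]
The words ``sufficiently large'' always refer to an effectively computable threshold.

The following lemma is a weak form of \cite[Corollary 2.3]{Mat}.

\begin{lem}\label{matveev}
There is $c_0>1$ with the following property. Let $\alpha_1,\ldots,\alpha_n$ be positive rationals and $b_1,\ldots,b_n$ integers. Let $A_j\ge\max\{1,\log H(\alpha_j)\}$ and $B\ge\max\{3,|b_1|,\ldots,|b_n|\}$. If $\Lambda=\sum b_j\log\alpha_j\ne0$, then
\[
\log|\Lambda|>-c_0^{\,n}A_1\cdots A_n\log B.
\]
\end{lem}

Applying it to a rational number $\gamma$ and the primes up to $y$, we obtain the form that we use most often.

\begin{lem}\label{baker}
Let $\gamma,W$ be positive rationals with $\gamma W\ne1$ and $W$ $y$-smooth. If $B\ge\max\{3,\log H(W)\}$, then
\[
|\log(\gamma W)|>\exp\bigl(-C_5(y)\log(3H(\gamma))\log B\bigr).
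\]
\end{lem}

\begin{lem}\label{elem}
Let $p$ be a prime and $e\ge1$.
\begin{enumerate}
\item[(a)] If $\omega(\sigma(p^e))\le r$, then $e+1\le P(e+1)^{r+2}$.
\item[(b)] If $e\ge2$ and $P(\sigma(p^e))\le y$, then $p^e\le C_6(y)$.
\item[(c)] If $2\le q\le y$ and $n\ge1$, then $(q^n-1)_{\le y}\le C_7(y)\,n$.
\end{enumerate}
\end{lem}

\begin{proof}
By Zsigmondy's theorem \cite{Zsi}, for every $d\notin\{1,2,6\}$ there is a prime modulo which $p$ has order $d$. This prime exceeds $d$, and it divides $\sigma(p^e)$ if $d\mid e+1$.

In (a), it follows that $e+1$ has at most $r+3$ divisors, and hence at most $r+2$ prime factors counted with multiplicity.

In (b), it follows that $e+1\le\max\{6,y\}$. If $f\in\mathbb Z[X]$ has at least two distinct roots, then the integers $x$ with $f(x)\neq0$ and $P(|f(x)|)\le y$ are effectively bounded in terms of $f$ and $y$ \cite[Chapter 7]{ST}. We apply this to $f=1+X+\cdots+X^e$.

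For (c), note that $v_\ell(q^n-1)\le v_\ell(q^{2(\ell-1)}-1)+v_\ell(n)$ for every prime $\ell\nmid q$.
\end{proof}

\section{The distribution of the prime factors of $N$}\label{distr}

The proof of the first lemma is essentially that of \cite[Lemma 4.1]{Ym2}. We give it because we need the dependence on $r$.

\begin{lem}\label{repunit}
There is $c_1$ with the following property. Let $S$ be a set of at most $r$ primes, where $r\ge1$. Let $x\ge3$, and put $L(r,x)=(c_1r\log x)^{c_1r}$. Then there are at most $r^2$ primes $p\le x$ such that, for some $l>L(r,x)$, all prime factors of $(p^l-1)/(p-1)$ lie in $S$.
\end{lem}

\begin{proof}
Suppose not. Then there are distinct primes $p_0,\ldots,p_r\le x$ and exponents $l_j>L(r,x)$ such that the numbers $U_j=(p_j^{l_j}-1)/(p_j-1)$ are composed of primes of $S$ and all have the same largest prime factor $q$. Put $l=\min l_j$ and $l^*=\max l_j$. Taking $c_1$ large, we have $l\ge\max\{c_0,2\log x,r,4\}$. Also $\log q\le l\log x\le l^2$. Put
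\[
\Lambda_j=l_j\log p_j-\log(p_j-1)-\log U_j=-\log(1-p_j^{-l_j}),
\]
so that $0<\Lambda_j<2^{1-l_j}$.

Choose $j$ with $l_j=l^*$ and expand $\log U_j$ in the logarithms of the primes of $S$ up to $q$. The coefficients of $\Lambda_j$ are then at most $2l^*\log x\le(l^*)^2$ in absolute value. Lemma \ref{matveev} gives $l^*/2<2l^{3r+4}\log l^*$. Since $\log l^*\le\sqrt{l^*}$, we get $l^*\le l^{6r+10}\le l^{16r}$.

The exponents in the factorizations of the $r+1$ numbers $U_j$ are therefore at most $l^{17r}$. By Cramer's rule, $\prod U_j^{g_j}=1$ for some integers $g_j$, not all zero, with $|g_j|\le r!\,l^{17r^2}\le l^{18r^2}$. Hence
\[
\Lambda=\sum_j g_j\Lambda_j=\sum_j\bigl(g_jl_j\log p_j-g_j\log(p_j-1)\bigr)
\]
satisfies $|\Lambda|\le(r+1)l^{18r^2}2^{1-l}$. The largest $p_j$ with $g_j\ne0$ occurs in $e^\Lambda$ with exponent $g_jl_j$, so $\Lambda\ne0$. Lemma \ref{matveev} with $B=l^{34r^2}$ now yields
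\[
l\le100r^2(c_0\log x)^{2r+2}\log l .
\]
Thus $l\le10^4r^4(c_0\log x)^{4r+4}$, which contradicts $l>L(r,x)$ if $c_1$ is large enough.
\end{proof}

\begin{lem}\label{sparse}
Let $\omega(\sigma(N))\le r$, where $r\ge1$.
\begin{enumerate}
\item[(a)] For $x\ge3$, at most $r^2$ components $p^e$ of $N$ have $p\le x$ and $e+1>L(r,x)^{r+2}$.
\item[(b)] For $x\ge\exp(c_2r^3)$, we have $\log h(N_{>x})\le4x^{-1/2}$.
\item[(c)] We have $h(N)\le c_3r^3$.
\end{enumerate}
\end{lem}

\begin{proof}
To each component $p^e$ of $N$ attach $l=P(e+1)$. Then $(p^l-1)/(p-1)$ divides $\sigma(N)$. Part (a) follows from Lemmas \ref{elem}(a) and \ref{repunit}.

Write $L=L(r,x)$. At most $r^2$ primes $p\le x$ dividing $N$ have $l>L$. Any other such prime is determined by $l\le L$ and by $(p^l-1)/(p-1)$, which is an integer below $x^L$ composed of the primes of $\sigma(N)$. So the number of prime factors of $N$ up to $x$ is at most
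\[
r^2+L(1+2L\log x)^r=\exp\bigl(O(r^2\log(2r\log x))\bigr).
\]
For suitable $c_2$, this is at most $x^{1/2}$ whenever $\log x\ge c_2r^3$. For such $x$, partial summation gives
\[
\log h(N_{>x})\le\sum_{p\mid N,\ p>x}\frac2p\le2\int_x^\infty\xi^{-3/2}\,d\xi=4x^{-1/2}.
\]
This is (b). Part (c) follows from (b) with $x=\exp(c_2r^3)$ and Mertens' theorem.
\end{proof}

\begin{lem}\label{mult}
Suppose that $t=h(M)h(N)$ is an integer and that $\omega(M)\le k$, where $k\ge1$. If $N\mid\sigma(M)$ or $\omega(\sigma(N))\le k$, then $t\le c_4k^4$ and $\omega(M\sigma(N))\le c_4k$.
\end{lem}

\begin{proof}
If $N\mid\sigma(M)$, then $\sigma(N)\mid tM$. So in both cases $\omega(\sigma(N))\le k+\log t/\log2$. Since $h(M)\le k+1$, Lemma \ref{sparse}(c) gives
\[
t\le c_3(k+1)(k+\log t/\log 2)^3.
\]
Both assertions follow.
\end{proof}

\section{Main theory: proof of Theorem \ref{tower}}\label{theory}

Fix an integer $y\ge2$. For a $y$-regular integer $Y$, put
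\[
\lambda(Y)=\log h(Y_{>y})=\sum_{p\mid Y,\ p>y}\log\Bigl(1+\frac1p\Bigr)\ge0 .
\]
The point of the definition of regularity is that
\begin{equation}\label{smooth}
Ye^{\lambda(Y)}=Y_{\le y}\,\sigma(Y_{>y})\quad\text{is a $y$-smooth integer not exceeding }Y^2.
\end{equation}
If $Y$ is very close to a $y$-smooth number, then $\lambda(Y)$ is very close to a linear form in the logarithms of the primes up to $y$. This forces $Y$ to have a small prime factor.

\begin{lem}\label{smallprime}
There is an effectively computable integer $K=K(y)\ge1$ with the following property. Let $2\le q\le y$, and let $(d,d')$ be one of
\[
(\ell^r,\ \ell^{r-1})\ \text{ with }r\ge2,\qquad(\ell\ell',\ \ell')\ \text{ with }\ell'<\ell,
\]
where $\ell$ and $\ell'$ are primes. If $d'\ge K\log d$ and $q^d-1$ is $y$-regular, then there is a prime $p$ with $y<p\le d^K$ modulo which $q$ has order exactly $d$.
\end{lem}

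\begin{proof}
Let $Y=\Phi_d(q)$, where $\Phi_d$ is the $d$-th cyclotomic polynomial. In the two cases we have, respectively,
\[
Y=q^{d-d'}\,\frac{1-q^{-d}}{1-q^{-d'}},\qquad
Y=q^{d-\ell-\ell'}(q-1)\,\frac{1-q^{-d}}{(1-q^{-\ell})(1-q^{-\ell'})} .
\]
So $Y=Y_0e^\theta$, where $Y_0$ is a $y$-smooth integer and $0<\theta<2^{2-d'}$.

Since $Y$ divides $q^d-1$, it is $y$-regular. By \eqref{smooth}, $W=Ye^{\lambda(Y)}/Y_0$ is a $y$-smooth rational with $\log H(W)\le2d\log y$. We have
\[
\log W=\lambda(Y)+\theta,
\]
and this is \emph{nonzero}, because $\lambda(Y)\ge0$ and $\theta>0$. By Lemma \ref{baker}, $\log W>d^{-C}$ with $C=C_8(y)$. If $K$ is sufficiently large, then $\theta<2^{2-K\log d}\le d^{-C}/2$, and so $\lambda(Y)>d^{-C}/2$.

The number $Y$ has at most $2d\log y$ prime factors. Hence it has a prime factor $p$ with $y<p<4d^{C+1}\log y$, and the last bound is at most $d^K$ for sufficiently large $K$. Finally, $p^2$ does not divide $q^d-1=\prod_{j\mid d}\Phi_j(q)$. So $p$ divides no $\Phi_j(q)$ with $j$ a proper divisor of $d$, and $q$ has order $d$ modulo $p$.
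\end{proof}

On the other hand, such small primes are scarce.

\begin{lem}\label{box}
Let $m\ge4$ and $A\ge1$ be integers. There are at most $(2Ay+1)^y$ primes $p\equiv1\pmod m$ with $p+1\le m^A$ and $P(p+1)\le y$.
\end{lem}

\begin{proof}
To such a prime $p$ attach the vector of integers
\[
\Bigl\lfloor\frac{2y\,v_\ell(p+1)\log\ell}{\log m}\Bigr\rfloor\in\{0,1,\ldots,2Ay\},
\]
indexed by the primes $\ell\le y$. Suppose that $p$ and $p'$ have the same vector, and write $(p+1)/(p'+1)=i/j$ in lowest terms. Then $i,j<m^{1/2}\le m/2$. Reducing $j(p+1)=i(p'+1)$ modulo $m$ gives $2i\equiv2j\pmod m$. Hence $i=j$ and $p=p'$.
\end{proof}

We now prove Theorem \ref{tower}. Put $K'=(2(2K+1)y+1)^y$. Choose an integer $R>K'$ such that $2^{r-2}\ge Kr$ for all $r>R$, and let $J=2R$. In particular, $J\ge\max\{2K,6\}$.

Suppose that $q^{\ell^J}-1$ is $y$-regular. For $R<r\le2R$ we have
\[
\ell^{r-1}\ge2^{r-2}\ell\ge K\log\ell^r.
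\]
So Lemma \ref{smallprime} gives a prime $p_r$ with $y<p_r\le\ell^{2RK}$ modulo which $q$ has order $\ell^r$. These $R$ primes are distinct. With $m=\ell^R$, they satisfy $p_r\equiv1\pmod m$, $p_r+1\le m^{2K+1}$ and $P(p_r+1)\le y$. Lemma \ref{box} gives $R\le K'$, a contradiction. This proves (a).

Next let $\ell'$ be as in (b). Then $\ell>4$ and $\ell'\ge2K\log\ell\ge K\log(\ell\ell')$. Lemma \ref{smallprime} gives a prime $p$ with $y<p\le\ell^{2K}$ modulo which $q$ has order $\ell\ell'$. Different $\ell'$ give different primes $p$, and each satisfies $p\equiv1\pmod\ell$ and $P(p+1)\le y$. By Lemma \ref{box} with $m=\ell$, there are at most $K'<J$ of them. This proves (b).\qed

\section{Pairs with a gap}\label{gap}

In this section and the next, $M$ and $N$ are positive integers such that
\begin{equation}\label{setting}
t=h(M)h(N)\ \text{ is an integer},\qquad\omega(M\sigma(N))\le k .
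\end{equation}
By Lemma \ref{mult}, $t\le c_4k^4$. An interval is a \emph{gap} if it contains no prime factor and no component of $M$ or $N$. Here we show that one sufficiently long gap determines the shape of $M$ and $N$. For an integer $V\ge1$, put
\[
\rho(V)=\prod_{p^e\|V}(1-p^{-e-1})^{-1}.
\]

\begin{lem}\label{split}
Let $y\ge2$, and let $Z$ be sufficiently large in terms of $k$ and $y$. Suppose that no component of $M_{\le y}$ or $N_{\le y}$ lies in $(y,Z]$. Let $M_1$ and $N_1$ be the products of the components exceeding $Z$ of $M_{\le y}$ and $N_{\le y}$, respectively. Define $\varepsilon$ by
\[
e^\varepsilon=\frac{h(M_{>Z})h(N_{>Z})}{\rho(M_1)\rho(N_1)} .
\]
Then $|\varepsilon|\le5Z^{-1/2}$, and
\[
h(M_{\le y})h(N_{\le y})h(M_{>Z})h(N_{>Z})=\gamma_0e^\varepsilon
\]
for a rational number $\gamma_0$ with $H(\gamma_0)\le(2y)^{2y}$.
\end{lem}

\begin{proof}
Let $\gamma_0$ be the product of $h(p^e)$ over the components $p^e\le y$ of $M$ and of $N$, and of $p/(p-1)$ over the components of $M_1$ and of $N_1$. There are at most $2y$ factors, each of height at most $2y$, and the identity holds. We have $\log(\rho(M_1)\rho(N_1))\le2y/Z$ and $\log h(M_{>Z})\le2k/Z$. By Lemma \ref{sparse}(b), $\log h(N_{>Z})\le4Z^{-1/2}$. The bound for $\varepsilon$ follows.
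\end{proof}

\begin{lem}\label{mersenne}
Let $w\ge2$, and let $V$ be a $w$-smooth integer all of whose components are sufficiently large in terms of $w$. Let $T$ be a positive multiple of $\sigma(V)_{>w}$. Then $h(T)\ge\rho(V)$. Equality holds only if $V=2^{u-1}$ and $T=2^u-1$ for some $u\in\mathcal U$.
\end{lem}

\begin{proof}
The case $V=1$ is clear. Otherwise let $x_1,\ldots,x_s$ be the numbers $p^{e+1}$ with $p^e\,\|\,V$. Write $x_i-1=d_iT_i$ with $d_i=(x_i-1)_{\le w}$. Each $T_i$ divides $\sigma(V)_{>w}$, and hence $T$. By Lemma \ref{elem}(c), $d_i\le2C_7(w)\log x_i$, so $T_i>1$.

We claim that the $T_i$ are distinct. If $T_i=T_j$ with $x_i<x_j$, then $d_jx_i-d_ix_j=d_j-d_i>0$. So the $w$-smooth rational $W=d_jx_i/(d_ix_j)$ satisfies
\[
0<\log W<2C_7(w)\,\frac{\log x_j}{x_j},\qquad H(W)\le x_j^2 .
\]
This contradicts Lemma \ref{baker} when $x_j$ is sufficiently large.

Since $d_i$ is even when $x_i$ is odd, we may number the $x_i$ so that $d_i\ge2$ for $i\ge2$. Put $\eta=\sum_{i\ge2}1/(d_iT_i)$. Both $\eta$ and $1/(d_1T_1)$ are below $1/10$, because the $x_i$ are large. Therefore
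\[
\rho(V)=\prod_i\Bigl(1+\frac1{d_iT_i}\Bigr)\le1+\frac1{d_1T_1}+\frac32\eta,
\]
while
\[
h(T)\ge1+\sum_i\frac1{T_i}\ge1+\frac1{T_1}+2\eta .
\]
Hence $h(T)\ge\rho(V)$. Equality requires $s=1$ and $d_1=1$, and that $1$ and $T_1$ are the only divisors of $T$. Then $x_1$ is a power of $2$ and $T=x_1-1$ is prime.
\end{proof}

\begin{prop}\label{endgame}
There is an effectively computable integer $F_k(w)>w$ with the following property. Assume \eqref{setting}, let $w\ge\max\{t,2\}$ be an integer, and suppose that $(w,F_k(w)]$ is a gap.
\begin{enumerate}
\item[(a)] If \eqref{pair} holds, then so does the conclusion of Theorem \ref{main}, with $M_0,N_0\le w^w$.
\item[(b)] If $\gcd(M,N)=1$, then the conclusion of Theorem \ref{multi} holds for $n=MN$, with $n_0\le w^w$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{split} with $y=w$ and $Z=F_k(w)$. Write $M=M_0M_1M_2$ and $N=N_0N_1N_2$, where $M_0,N_0$ are the products of the components up to $w$, and $M_2=M_{>w}=M_{>Z}$, $N_2=N_{>w}=N_{>Z}$. Then $t=\gamma_0e^\varepsilon$. If $t\ne\gamma_0$, then $|t/\gamma_0-1|\ge(2w)^{-2w}$, which is impossible when $F_k(w)$ is sufficiently large. Hence $\varepsilon=0$, that is,
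\begin{equation}\label{exact}
h(M_2)h(N_2)=\rho(M_1)\rho(N_1).
\end{equation}
We also take $F_k(w)$ large enough for Lemma \ref{mersenne} to apply to integers whose components exceed it.

(a) Here $t=ab$, so $a,b\le w$. Hence $\sigma(M_1)_{>w}$ divides $N_2$, and $\sigma(N_1)_{>w}$ divides $M_2$. Lemma \ref{mersenne} gives $h(N_2)\ge\rho(M_1)$ and $h(M_2)\ge\rho(N_1)$. By \eqref{exact} both are equalities. So for some $u,v\in\mathcal U$ we have
\[
(M_1,N_2)=(2^{u-1},2^u-1),\qquad(N_1,M_2)=(2^{v-1},2^v-1),
\]
which is \eqref{shape}. Substitute this in $\sigma(M)=bN$. If $v=1$, we get $\sigma(M_0)=bN_0$. If $v>1$, we get $2\sigma(M_0)=bN_0$ with $N_0$ odd, so $b$ is even. In both cases $N_0\mid\sigma(M_0)$. The equation $\sigma(N)=aM$ is treated in the same way.

(b) Put $V=M_1N_1$ and $T=M_2N_2$. Since $\sigma(n)=tn$ and $t\le w$, the number $\sigma(V)_{>w}$ divides $T$. By \eqref{exact}, $h(T)=\rho(V)$. Lemma \ref{mersenne} gives $n=2^{u-1}(2^u-1)n_0$ with $n_0=M_0N_0$. If $u=1$, then $\sigma(n_0)=tn_0$. If $u>1$, then $2\sigma(n_0)=tn_0$ with $n_0$ odd. In both cases $n_0\mid\sigma(n_0)$.
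\end{proof}

\section{Existence of a gap}\label{exist}

We first find an interval that misses everything except, possibly, primes dividing $N$ exactly once. We use repeatedly that a set with at most $s$ elements misses one of any $s+1$ disjoint intervals.

\begin{lem}\label{first}
Assume \eqref{setting}, and let $\mathcal E$ be a set of at most $k$ primes. Let $y_*\ge3$ be an integer, and let $G$ be a computable integer-valued function with $G(y)\ge2y$. Then there is an integer $y\ge y_*$, bounded effectively in terms of $k$, $y_*$ and $G$, such that $(y,G(y)]$ contains none of the following:
\begin{enumerate}
\item the prime factors of $M\sigma(N)$ and the elements of $\mathcal E$;
\item the numbers $q^f$ and $\sigma(q^f)$, for the components $q^f$ of $M$;
\item the numbers $p$ and $p^e$, for the components $p^e$ of $N$ with $e\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
For an integer $z\ge3$, define integers $y_0(z)=\max\{y_*,\lceil C_6(z)\rceil\}$ and $y_{i+1}(z)=G(y_i(z))$. Put $x(z)=y_{6k^2+1}(z)$, and let $G_1(z)$ be an effectively computable integer exceeding both $z$ and $x(z)^{E}$, where $E=L(k,x(z))^{k+2}$. Among $3$ and its first $k$ iterates under $G_1$, there is a $z$ such that $(z,G_1(z)]$ contains no prime factor of $\sigma(N)$. Fix this $z$ and drop it from the notation.

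Let $p^e$ be a component of $N$ with $e\ge2$, $p\le x$ and $p^e>y_0$. By Lemma \ref{elem}(b), $\sigma(p^e)$ has a prime factor above $z$, and hence above $G_1(z)$. So $p^{e+1}>x^E$, and $e+1>E$. By Lemma \ref{sparse}(a), there are at most $k^2$ such components.

Consequently at most $2k+2k+2k^2\le6k^2$ of the listed numbers lie in $(y_0,x]$. One of the intervals $(y_i,y_{i+1}]$ with $0\le i\le6k^2$ misses them all.
\end{proof}

\begin{prop}\label{gapexists}
Assume \eqref{setting} and condition {\rm(iii)} of Theorem \ref{main}. Then there is an integer $w$ with $\max\{t,2\}\le w\le C_9(k)$ such that $(w,F_k(w)]$ is a gap.
\end{prop}

\begin{proof}
We first fix the parameters. For each integer $y\ge\max\{k,3\}$, let $J=J(y)$ be as in Theorem \ref{tower}. Let $X$ be an integer that is sufficiently large in terms of $y$, and put
\[
w=y^{X^{3J^2}}.
\]
Let $G(y)$ be an integer that exceeds $100F_k(w)^2$ and is large enough to serve as $Z$ in Lemma \ref{split}. These quantities depend only on $k$ and $y$.

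Apply Lemma \ref{first} with this $G$, with $y_*\ge\max\{k,3,c_4k^4\}$, and with $\mathcal E$ the set of primes in condition (iii). This gives $y\ge t$, bounded in terms of $k$. Put $Z=G(y)$. Let $\mathcal P$ be the set of prime factors of $N$ in $(y,Z]$. These are the only prime factors or components of $M$ or $N$ in that interval. So it suffices to show that $\mathcal P$ does not meet $(w,F_k(w)]$.

\smallskip
\emph{Step 1: the origin of the primes in $\mathcal P$.}
Every $p\in\mathcal P$ divides $N$ exactly once, so $p+1\mid\sigma(N)$. The prime factors of $p+1$ are at most $(p+1)/2\le Z$, and hence at most $y$.

No prime in $(y,Z]$ divides $tM\sigma(N)$. Since $\sigma(M)\sigma(N)=tMN$, the prime factors of $\sigma(M)$ in $(y,Z]$ are exactly the elements of $\mathcal P$, and each divides $\sigma(M)$ exactly once.

Let $\mathcal Q$ be the set of primes $q\le y$ whose component $q^f$ in $M$ exceeds $Z$, and put $n_q=f+1$. Any other component $q^f$ of $M$ satisfies $q^f\le y$ or $q>Z$. In the first case $\sigma(q^f)<2y$, and so $\sigma(q^f)\le y$. In the second case no $p\in\mathcal P$ divides $\sigma(q^f)$, since such a $p$ would belong to $\mathcal E$. We conclude that
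\begin{equation}\label{origin}
\text{the part of }\prod_{q\in\mathcal Q}(q^{n_q}-1)\text{ composed of primes in $(y,Z]$ is }\prod_{p\in\mathcal P}p .
\end{equation}
In particular, $q^d-1$ is $y$-regular whenever $q\in\mathcal Q$, $d\mid n_q$ and $q^d\le Z$.

\smallskip
\emph{Step 2: an interval free of prime factors of the $n_q$.}
Let $q\in\mathcal Q$. Since $y^{X^J}\le w\le Z$, Theorem \ref{tower} shows the following.
\begin{itemize}
\item Every prime $\ell\le X$ satisfies $v_\ell(n_q)<J$.
\item For $2\le\xi\le X$, the number $n_q$ has at most $J$ prime factors in $[J\log\xi,\xi]$.
\end{itemize}
For the second statement, apply part (b) of the theorem with $\ell$ the largest of these prime factors.

Put $g(z)=\exp((\log z)^{2k+2})$. Starting from $z_0=J\log X$, define $z_{i+1}=g(z_i)$. Then $\log z_{kJ+1}$ is a power of $\log(J\log X)$ with exponent independent of $X$. So $z_{kJ+1}\le X$ when $X$ is large. Together, the $n_q$ have at most $kJ$ prime factors in $[z_0,X]$. Hence there is $z\ge J\log X$, with $g(z)\le X$, such that no $n_q$ has a prime factor in $(z,g(z)]$.

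Put $m_q=(n_q)_{\le z}$. The primes below $J\log z$ have product at most $4^{J\log z}\le z^{2J}$, and $m_q$ has at most $J$ further prime factors. Therefore
\[
m_q\le z^{3J^2},\qquad q^{m_q}\le w .
\]
Let $Y=\prod_{q\in\mathcal Q}(q^{m_q}-1)$. All prime factors of $Y$ are at most $w$, so $Y$ is $y$-regular by \eqref{origin}. Its prime factors above $y$ form a subset $\mathcal P_0$ of $\mathcal P$.

If $p\in\mathcal P\setminus\mathcal P_0$, then for some $q\in\mathcal Q$ the order of $q$ modulo $p$ divides $n_q$ but not $m_q$. This order has a prime factor above $g(z)$, so $p>g(z)$. By Lemma \ref{sparse}(b),
\begin{equation}\label{tail}
0\le\delta:=\sum_{p\in\mathcal P\setminus\mathcal P_0}\log\Bigl(1+\frac1p\Bigr)\le4g(z)^{-1/2}.
\end{equation}

\smallskip
\emph{Step 3: a linear form that must vanish.}
Lemma \ref{split} gives
\[
\log t=\log\gamma_0+\lambda(Y)+\delta+\varepsilon,\qquad|\varepsilon|\le5Z^{-1/2}.
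\]
By \eqref{smooth}, $W=Ye^{\lambda(Y)}/\prod_{q\in\mathcal Q}q^{m_q}$ is a $y$-smooth rational with $\log H(W)\le2kz^{3J^2}\log y$. By its definition,
\[
\lambda(Y)=\log W-\sum_{q\in\mathcal Q}\log(1-q^{-m_q}).
\]

Write $\zeta=\log z$. As $|\mathcal Q|\le k$, there is $D\in\{1,\zeta^2,\ldots,\zeta^{2k}\}$ such that no $m_q$ lies in $(D,D\zeta^2]$. Put
\[
\gamma=\frac t{\gamma_0}\prod_{m_q\le D}(1-q^{-m_q}),\qquad
\eta=-\sum_{m_q>D}\log(1-q^{-m_q})\ge0 .
\]
The preceding identities combine to give
\begin{equation}\label{form}
\Lambda:=\log(\gamma/W)=\delta+\varepsilon+\eta .
\end{equation}
We have $\eta\le2k\,2^{-D\zeta^2}$ and $Z\ge g(z)\ge\exp(D\zeta^2)$. With \eqref{tail}, this yields
\[
|\Lambda|\le(2k+9)\exp(-D\zeta^2/2).
\]
On the other hand, $H(\gamma)\le y(2y)^{2y}y^{kD}$ and $k\le y$. If $\Lambda\ne0$, then Lemma \ref{baker} gives
\[
|\Lambda|>\exp(-C_{10}(y)D\zeta).
\]
Since $\zeta\ge\log(J\log X)$, these two bounds are incompatible when $X$ is sufficiently large in terms of $y$. Hence $\Lambda=0$.

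As $\eta\ge0$, equation \eqref{form} now shows that $\delta\le|\varepsilon|\le5Z^{-1/2}$. Every $p\in\mathcal P\setminus\mathcal P_0$ satisfies $1/(2p)\le\delta$, and so $p\ge Z^{1/2}/10>F_k(w)$. Every $p\in\mathcal P_0$ is at most $w$. This proves the proposition.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{multi}}\label{proofs}

In both theorems $t=h(M)h(N)$ is an integer. By Lemma \ref{mult}, we can choose an integer $k'\ge k$, depending only on $k$, such that $\omega(M\sigma(N))\le k'$ and $1+\log t/\log2\le k'$.

We check that condition (iii) holds with $k'$ in place of $k$. This is clear if (ii) or (iii) holds for $k$, because $\sigma(M_{>k'})$ divides $\sigma(M_{>k})$. Suppose instead that $M$ is odd in Theorem \ref{main}, or that $n$ is odd in Theorem \ref{multi}. Then $\sigma(N)$ divides $t$ times an odd number. Each odd prime $p\,\|\,N$ contributes a factor $2$ to $\sigma(N)$. So at most $1+\log t/\log2\le k'$ primes divide $N$ exactly once, and (iii) holds again.

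Both theorems now follow from Propositions \ref{gapexists} and \ref{endgame}, applied with $k'$.\qed

\begin{proof}[Proof of Corollaries \ref{cor1} and \ref{cor2}]
To avoid a clash of notation, call the super multiply perfect number $n$.

For Corollary \ref{cor1} and Corollary \ref{cor2}(b), apply Theorem \ref{main} with $M=n$ and $N=\sigma(n)$. One of (i), (ii), (iii) holds in each case. Here $b=1$, so $v=1$. Thus $n=2^{u-1}M_0$, and $\sigma(M_0)=N_0$. Since $M_0\mid\sigma(N_0)$, the number $M_0$ is super multiply perfect. If $n$ is odd, then $u=1$. If $u>1$, then $M_0$ is odd.

For Corollary \ref{cor2}(a), take $M=\sigma(n)$ and $N=n$, so that (ii) holds. Here $a=1$, so $u=1$. Moreover $2^v-1\le P(M)\le k$. Hence $n=2^{v-1}N_0$ is bounded in terms of $k$.

The last assertion of Corollary \ref{cor2} follows from (b), because $2^{u-1}$ is superperfect whenever $2^u-1$ is prime.
\end{proof}

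\section{Proof of Theorem \ref{two}}\label{prooftwo}

Let $N$ be odd, $M=\sigma(N)$, $\omega(M)=2$ and $\sigma(M)=bN$. Whenever \eqref{shape} holds for this pair, we have $u=1$ because $a=1$, and $v=1$ because $N$ is odd. Thus $N=N_0$. By Theorem \ref{main}(i), we may therefore assume that $M=2^fq^g$ with $q$ an odd prime and $f,g\ge1$.

At most $f$ primes divide $N$ exactly once. So Theorem \ref{main}(ii) and (iii) bound $N$ if either $q$ or $f$ is bounded. Fix a large absolute constant $x$. It remains to derive a contradiction when $f$ and $q$ are sufficiently large in terms of $x$.

First, $b\ge3$. Indeed, if $b\le2$, then $2^{f+1}-1$ divides $N$. This gives $h(2^f)h(N)\ge2$, and so $b=h(M)h(N)>2$.

Let $p^e$ be a component of $N$ with $p\le x$. Suppose that $\sigma(p^e)$ is a power of $2$. Then $e+1$ has no odd prime factor $l$, since $(p^l-1)/(p-1)$ would be odd. Nor is it divisible by $4$, since $p^2+1$ is not a power of $2$. So $e=1$, and $p$ is a Mersenne prime.

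Otherwise $q\mid\sigma(p^e)$, and so $p^{e+1}>q$. By Lemma \ref{elem}(a), the prime $l=P(e+1)$ is then odd and larger than $L(1,x)$. Thus $(p^l-1)/(p-1)$ is a power of $q$. By Lemma \ref{repunit} with $S=\{q\}$, this happens for at most one prime $p\le x$, which we call $p_0$.

Put $\kappa=p_0/(p_0-1)$, or $\kappa=1$ if there is no such prime. Let $\mu$ be the product of $1+1/p$ over the other prime factors $p\le x$ of $N$, all of which are Mersenne primes. By Lemma \ref{sparse}(b),
\begin{equation}\label{approx}
b=2\kappa\mu\,(1+O(x^{-1/2})),
\end{equation}
with an absolute implied constant. The possible factors of $\mu$ are $4/3$, $8/7$, $32/31$, $128/127$, and others whose product is below $1.0002$. The product of all of them except $4/3$ is below $1.19$.

Suppose that $p_0=3$. Then $2\kappa\mu<3.57$, so $b=3$ and $\mu=1+O(x^{-1/2})$. Hence $N$ has no prime factor in $(3,x^{1/3}]$, and its component at $3$ exceeds $q/3$. For sufficiently large $x$, the interval $(3,F_2(3)]$ is therefore a gap. Proposition \ref{endgame}(a) gives $N=N_0\le27$, which is impossible when $q$ is large.

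In the remaining case $\kappa\le5/4$, so $2\kappa\mu<3.97$ and $b=3$. As $\frac54\cdot1.19<\frac32$, the factor $4/3$ occurs in $\mu$. Write $\mu=\frac43\mu'$, so that $\kappa\mu'=9/8+O(x^{-1/2})$ by \eqref{approx}. Then the factor $8/7$ does not occur in $\mu'$, and $\kappa\le11/10$. It follows that
\[
\mu'\in[1,\,1.0081]\cup[1.0322,\,1.0325]\cup[1.0403,\,1.0406].
\]
Hence $\kappa>1.08$, and so $p_0$ is $11$ or $13$. But then $\mu'$ is within $O(x^{-1/2})$ of $45/44=1.0227\ldots$ or of $27/26=1.0384\ldots$. Neither number lies in the three intervals, which is a contradiction for large $x$.\qed

\section{Concluding remarks}\label{concl}

Theorem \ref{main} shows what a negative answer to Yamada's question would require. In an infinite family of odd super multiply perfect $N$ with $\omega(\sigma(N))=s$, there would have to be components $q^f$ of $\sigma(N)$ for which both $q$ and the number of primes $p\,\|\,N$ dividing $\sigma(q^f)$ are arbitrarily large. A typical case that we cannot exclude is $\sigma(N)=2^f3^gq$, where $q+1$ has many prime factors of the form $2^i3^j-1$. The proof of Theorem \ref{tower} relies on the congruences satisfied by the prime factors of cyclotomic values, and nothing of this kind is available for $q+1$.

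All our constants are effective. They arise from iterating rapidly growing functions in Lemma \ref{first}, however, and are far too large for a numerical search.

\end{document}
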